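\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\Gw}{\Omega}
\newcommand{\prt}{\partial}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BS}{\mathbb S}
\newcommand{\BK}{\mathbb K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\title{\bf On the equation $-\Delta u+e^{u}-1=0$ with arbitrary boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract} We prove that the Dirichlet problem for $-\Delta u+e^u-1=0$ in a bounded Lipschitz or NTA domain of $\mathbb R^N$ is solvable if and only if its datum is the sum of an admissible datum and an integrable function. The datum need not be a measure. If the integrable function is replaced by a function with values in $[0,\infty]$, one obtains all the solutions of the equation, whatever their sign or growth. We deduce a one-to-one parametrization of the solutions by harmonic functions, which replaces Liouville's formula in any dimension.

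\smallskip\noindent
{\it 2020 Mathematics Subject Classification.} 35J61, 35J25, 31B25, 42B37.\\
{\it Key words.} Exponential absorption, good measures, boundary distributions, moderate solutions, Liouville formula.}

\section{Introduction}

This article deals with the equation
\begin{equation}\label{eq}
-\Delta u+e^u-1=0
\end{equation}
in a bounded domain $\Gw\subset\mathbb R^N$, $N\geq2$. We always assume that $\Gw$ is non-tangentially accessible (NTA) in the sense of \cite{JK}; every Lipschitz domain is. Solutions are real-valued $C^2$ functions of arbitrary sign.

Let $\rho$ be the distance to $\prt\Gw$, $G$ the Green kernel and $\omega^x$ the harmonic measure. We fix $x_0\in\Gw$ and put $\omega=\omega^{x_0}$,
$$
\BG[F](x)=\int_\Gw G(x,y)F(y)\,dy,\qquad \BP[f](x)=\int_{\prt\Gw}f\,d\omega^x,\qquad \zeta=\BG[1].
$$
A boundary datum will be identified with its harmonic extension. For an arbitrary harmonic function $H$, the Dirichlet problem then reads: {\it find $u$ such that $\BG[e^u]$ is finite and}
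\begin{equation}\label{weak}
u+\BG[e^u-1]=H\quad\text{in }\Gw.
\end{equation}
There is at most one solution, denoted by $u_H$. If it exists, $H$ is called {\bf good} and $u_H$ is called {\bf moderate}. We call $H$ {\bf admissible} if $\BG[e^H]$ is finite. When $\prt\Gw$ is smooth this means $e^H\in L^1(\Gw;\rho\,dx)$. In that case $H$ may be the Poisson potential $\BP[T]$ of any distribution $T$ on $\prt\Gw$, and if $T$ is a measure, \eqref{weak} is the usual weak formulation.

The following is known about measure data; see also \cite{BP} for reduced measures.\smallskip

\noindent(i) In a smooth domain V\'eron \cite[Theorem A]{V}, extending a planar result of Grillot and V\'eron \cite{GV}, proved that a measure $\mu$ is good as soon as its singular part $\mu_S$ is admissible. He also proved that a positive good measure does not charge the null sets of an Orlicz capacity.\smallskip

\noindent(ii) In a Lipschitz domain Ancona and Marcus \cite{AM} proved, for a class of convex nonlinearities, that a positive good measure is the sum of a series of admissible measures. They obtain a characterization under the $\Delta_2$-condition, which the exponential does not satisfy.\smallskip

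We shall give a necessary and sufficient condition, valid for all data. One form of it uses dyadic cubes. By \cite{HK} there are $\theta\in(0,1)$ and finite Borel partitions $\CD_n$ of $\prt\Gw$, $n\geq0$, each refining the previous one, with the following property. If $\ell_n=\theta^n\operatorname{diam}\Gw$, each $Q\in\CD_n$ has a point $\xi_Q$ such that
$$
\prt\Gw\cap B(\xi_Q,c\ell_n)\subset Q\subset B(\xi_Q,C\ell_n).
$$
A cube is always considered together with its generation, and $Q'\subset Q$ means that $Q'$ is $Q$ or a descendant of $Q$. Let $\pi:\Gw\to\prt\Gw$ be a Borel nearest point map. The sets
$$
L_n=\{\ell_{n+1}<\rho\leq\ell_n\},\qquad W_Q=L_n\cap\pi^{-1}(Q)\quad(Q\in\CD_n)
$$
form two partitions of $\Gw$. We sweep a function $F$ onto the boundary by setting
\begin{equation}\label{S}
F_Q=\frac1{\omega(Q)}\int_{W_Q}G(x_0,y)F(y)\,dy,\qquad \BS[F]=\sum_QF_Q\one_Q .
\end{equation}
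Thus $\BS[F](\xi)$ is a dyadic version of the integral of $\rho^{2-N}F$ over a cone with vertex $\xi$. We also put $\BS_Q[F]=\sum_{Q'\subset Q}F_{Q'}\one_{Q'}$ and define $\Lambda_H:\Gw\to[0,\infty]$ by
\begin{equation}\label{Lambda}
\Lambda_H=-\ln\left(\frac1{\omega(Q)}\int_Q\frac{d\omega}{1+\BS_Q[e^H]}\right)\quad\text{on }W_Q .
\end{equation}

\begin{main}\label{A}
For a harmonic function $H$ in $\Gw$ the following are equivalent:\smallskip

\noindent{\rm(i)} $H$ is good;\\
{\rm(ii)} $H=H_0+\BP[f]$, where $H_0$ is admissible and $f\in L^1(\omega)$;\\
{\rm(iii)} $\Lambda_H\leq\BP[f]$ for some $f\in L^1(\omega)$.\smallskip

\noindent In {\rm(ii)} one can moreover require that $f\geq0$ and that $\rho^2e^{H_0}$, $\BS[e^{H_0}]$ and $\BG[e^{H_0}]$ be bounded.
\end{main}

In particular, a signed measure $\mu$ on a smooth boundary is good if and only if
$$
\exp(\BP[\mu_S-f])\in L^1(\Gw;\rho\,dx)\quad\text{for some }f\in L^1(\prt\Gw).
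$$
The sufficient condition of \cite{V} is the case $f=0$. Condition (iii) is of the kind which describes interpolation in the Smirnov class \cite{HMNT}.

The decomposition (ii) extends to solutions which are not moderate. If $H$ is admissible and $\phi:\prt\Gw\to[0,\infty]$ is a Borel function, the increasing limit
\begin{equation}\label{gen}
u_{H,\phi}=\lim_{k\to\infty}u_{H+\BP[\min\{\phi,k\}]}
\end{equation}
is a solution of \eqref{eq}. To go in the other direction we introduce the operator
\begin{equation}\label{K}
\BK[F]=\sum_{n\geq0}\BK_n[F],\qquad \BK_n[F]=\BP\big[\BS[F\one_{L_n}]\big]-\BG[F\one_{L_n}].
\end{equation}
The series converges whenever $\rho^2F$ is bounded, even if $\BG[|F|]\equiv\infty$, and $\Delta\BK[F]=F$. Hence each solution $u$ of \eqref{eq} defines a harmonic function
\begin{equation}\label{Hu}
\CH(u)=u-\zeta-\BK[e^u].
\end{equation}
Unless otherwise stated, constants depend only on $\Gw$, $x_0$ and the cubes.

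\begin{main}\label{B}
Let $u$ be any solution of \eqref{eq} in $\Gw$, $H=\CH(u)$ and $\phi=\BS[e^u]$. Then $H$ is admissible and $u=u_{H,\phi}$. In particular $u$ is the limit of an increasing sequence of moderate solutions. Furthermore $\rho^2e^H$, $\BS[e^H]$ and $\BG[e^H]$ are at most $C$, and
$$
-C\leq u-H\leq C(1+|\ln\rho|).
$$
The solution $u$ is moderate if and only if $\phi\in L^1(\omega)$, and its datum is then $H+\BP[\phi]$.
\end{main}

The function $\CH(u)$ alone determines $u$, and this leads to a classification. We put $\CA(H)=\sup_{\prt\Gw}\BS[e^H]$.

\begin{main}\label{C}
{\rm(i)} If $u_1,u_2$ solve \eqref{eq} and $\CH(u_1)\leq\CH(u_2)$, then $u_1\leq u_2$. For locally uniform convergence, $\CH$ is a homeomorphism from the set of all solutions onto a closed set $\CC$ of harmonic functions.\smallskip

\noindent{\rm(ii)} Every harmonic minorant of an element of $\CC$ belongs to $\CC$, and there are constants $c_0,C_0>0$ such that
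$$
\{H:\CA(H)\leq c_0\}\subset\CC\subset\{H:\CA(H)\leq C_0\}.
$$

\noindent{\rm(iii)} There are numbers $\tau(H)\in[\ln c_0,\ln C_0]$, unchanged when a constant is added to $H$, such that
$$
u=H+\tau(H)+\zeta+\BK[e^u]
$$
is a one-to-one correspondence between all the solutions $u$ of \eqref{eq} and all the harmonic functions $H$ which satisfy $\BS[e^H]\leq1$ on $\prt\Gw$.
\end{main}

Theorems \ref{A}--\ref{C} also hold for $\Delta u=e^u$, with the same proofs and $\zeta$ replaced by $0$. For that equation in the disc, our model is Liouville's formula
$$
u=\ln(8|g'|^2)-2\ln(1-|g|^2),
$$
where $g$ is holomorphic, locally univalent and $|g|<1$. Its two terms play the roles of $\CH(u)$ and $\BK[e^u]$, and $\BS[e^H]\leq 1$ replaces $|g|<1$. In that setting admissible data appear as functions of a weighted Bergman space in the work of Kraus \cite{Kr} and Ivrii \cite{Iv}. The limit \eqref{gen} with $\phi\equiv\infty$ is Ivrii's canonical solution, and approximation from below is obtained by replacing $g$ by $rg$, $r<1$. None of these holomorphic tools is available when $N\geq3$. Near an isolated singularity in the plane, a parametrization by harmonic functions is given by Han and Hung \cite{HH}.

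For $\Delta u=u^q$, the approximation of positive solutions by positive moderate ones is due to Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma}. Theorem \ref{B} is of a different nature: neither $u$ nor its approximations are required to be positive, and their data need not be measures.

The idea of correcting the Green kernel by a harmonic term so that a divergent potential converges goes back to Weierstrass. The closest version we know is Luecking's \cite{Lu}, for zeros of Bergman functions. Dyadic sweeping is familiar in the theory of BMO \cite{GJ}. What we add is that, for $F\geq0$, the function $\BK[F]$ is bounded below by minus a potential, although it vanishes at $x_0$.

Our last result gives an explicit class of distributions which can replace the integrable part in V\'eron's theorem.

\begin{main}\label{D}
Let $\prt\Gw$ be smooth, $1<p<\infty$, and let $T$ be a distribution on $\prt\Gw$ such that
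\begin{equation}\label{growth}
\|(\BP[T])_+\|_{L^p(\{\rho=t\})}=O(|\ln t|^\gamma)\quad\text{as }t\to0 .
\end{equation}
If $\gamma<1-1/p$, then $\mu+T$ is good for every good measure $\mu$. If $\gamma=1-1/p$, then $T$ need not be good, even when it is a positive measure.
\end{main}

\section{Good data}

Every solution of \eqref{eq} satisfies the Keller--Osserman estimate
\begin{equation}\label{KO}
e^u\leq1+4N\rho^{-2}\leq C\rho^{-2}.
\end{equation}
Indeed, for $R<\rho(x)$, the function $\ln\big((4N+R^2)R^2(R^2-|\cdot-x|^2)^{-2}\big)$ is a supersolution in $B(x,R)$ which is infinite on the boundary.

By a {\it potential} we mean a finite function $\BG[F]$ with $F\geq0$ locally bounded. For a locally bounded $V\geq0$, let $\BG_V$ be the increasing limit of the Green operators of $-\Delta+V$ along a smooth exhaustion of $\Gw$. The harmonic extensions of a potential from the boundaries of these subdomains tend to $0$. Therefore, if $z\geq0$ is continuous and bounded above by a potential, and $F\geq0$ is locally bounded,
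\begin{equation}\label{MP}
-\Delta z+Vz\leq F\quad\Longrightarrow\quad z\leq\BG_V[F].
\end{equation}
In particular a continuous subharmonic function bounded above by a potential is nonpositive. In each subdomain, $1-\BG_V[V]$ is the solution of $\Delta y=Vy$ with boundary value $1$. Hence, by the maximum principle,
\begin{equation}\label{GV}
0\leq V\leq V'\quad\Longrightarrow\quad \BG_{V'}[F]\leq\BG_V[F]\ \text{ and }\ \BG_V[V]\leq\BG_{V'}[V']\leq1 .
\end{equation}

It is convenient to allow a weight. Given a locally bounded $a\geq0$ and a harmonic function $h$, we look for a continuous $v$ such that
\begin{equation}\label{wt}
v+\BG[ae^v]=h.
\end{equation}
Problem \eqref{weak} is the case $a=e^\zeta$, $v=u-\zeta$. The next two statements are proved by standard arguments; compare \cite[Section 2]{V} and \cite{Iv}.

\begin{prop}\label{basic}
{\rm(i)} If $v_1,v_2$ solve \eqref{wt} with data $h_1\leq h_2$, then $0\leq v_2-v_1\leq h_2-h_1$.\\
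{\rm(ii)} If $\BG[ae^h]$ is finite, \eqref{wt} has a solution.\\
{\rm(iii)} If \eqref{wt} is solvable for each $h_n$, and $h_n$ increases to a harmonic function $h$, then it is solvable for $h$.
\end{prop}

\begin{proof}
(i) By Kato's inequality $(v_1-v_2)_+$ is subharmonic. It is at most $\BG[ae^{v_2}]$, so it vanishes. Subtracting the two equations gives the upper bound.

(ii) The map $v\mapsto h-\BG[ae^v]$ sends $\{v\in C(\Gw):v\leq h\}$ continuously into itself. Its image is relatively compact for locally uniform convergence, by interior estimates. The Schauder--Tychonoff theorem gives a fixed point.

(iii) By (i) the solutions increase and converge locally uniformly. We conclude by monotone convergence.
\end{proof}

\begin{cor}\label{add}
Let $H$ be admissible.\\
{\rm(i)} $H+\BP[f]$ is good for every $f\in L^1(\omega)$.\\
{\rm(ii)} The limit \eqref{gen} exists and solves \eqref{eq}. If $\phi_n\geq0$ are bounded and increase to $\phi$, then $u_{H+\BP[\phi_n]}$ increases to $u_{H,\phi}$.
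\end{cor}

\begin{proof}
The data $H+\BP[\min\{f,k\}]\leq H+k$ are admissible and increase to $H+\BP[f]$. This proves (i). The sequence in \eqref{gen} is increasing and locally bounded by \eqref{KO}, so its limit is a solution. Since $\phi_n$ is bounded, $u_{H+\BP[\phi_n]}\leq u_{H,\phi}$. Conversely, by Proposition \ref{basic}(i),
$$
u_{H+\BP[\min\{\phi,k\}]}\leq u_{H+\BP[\phi_n]}+\BP[\min\{\phi,k\}-\min\{\phi_n,k\}].
$$
We let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\section{The sweeping framework}

\subsection{Harmonic measure estimates}

We use the following classical properties of NTA domains, for which we refer to \cite[Sections 4, 5 and 7]{JK}. The exponent $\alpha>0$ depends only on $\Gw$.\medskip

\noindent{\bf(P1)} If $y\in W_Q$ and $|x-y|\leq\rho(y)/2$, then $\omega^x(Q)\geq c$ and $G(x,y)\leq C\rho(y)|x-y|^{1-N}$.\smallskip

\noindent{\bf(P2)} If $y\in W_Q$, then $G(x_0,y)\geq c\rho(y)^{2-N}\omega(Q)$, and
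$$
G(x,y)\leq C\rho(y)^{2-N}\omega^x(Q)\quad\text{whenever }|x-y|\geq\rho(y)/2 .
$$

\noindent{\bf(P3)} Let $\xi\in\prt\Gw$ and $r\leq\operatorname{diam}\Gw$. If $v$ is harmonic in $\Gw\cap B(\xi,r)$, $0\leq v\leq1$, and $v$ vanishes continuously on $\prt\Gw\cap B(\xi,r)$, then $v(x)\leq C(|x-\xi|/r)^\alpha$.\smallskip

\noindent{\bf(P4)} There is $n_0$ such that, for $x\in L_j$, $Q\in\CD_n$ with $n\geq j+n_0$, and $y\in W_Q$,
$$
\left|G(x_0,y)\frac{\omega^x(Q)}{\omega(Q)}-G(x,y)\right|\leq C\theta^{\alpha(n-j)}G(x,y).
$$

\noindent{\bf(P5)} Let $0\leq f\in L^1(\omega)$ and $x\in W_Q$. There is $E\subset Q$ with $\omega(E)\geq\omega(Q)/2$ such that $\BP[f]\leq C\,\BP[f](x)$ on $W_{Q'}$ for every $Q'\subset Q$ which meets $E$.\medskip

Property (P4) is the H\"older form of the boundary Harnack principle. The functions $G(x,\cdot)$ and $G(x_0,\cdot)$ are positive and harmonic in $\Gw\cap B(\xi_Q,c\ell_j)$ and vanish on $\prt\Gw$. Their quotient therefore has relative oscillation at most $C(\ell_n/\ell_j)^\alpha$ in $\overline\Gw\cap B(\xi_Q,C\ell_n)$. On $\prt\Gw$ this quotient equals $d\omega^x/d\omega$, whose mean over $Q$ is $\omega^x(Q)/\omega(Q)$.

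Property (P5) is the local form of the maximal theorem. For $Q\in\CD_n$, let $f_1$ be the restriction of $f$ to $B(\xi_Q,R\ell_n)$, where $R$ is a large fixed number. For the finitely many cubes of the first generations take $f_1=f$. The Carleson estimate and Harnack's inequality give $\BP[f-f_1]\leq C\,\BP[f](x)$ on all $W_{Q'}$ with $Q'\subset Q$. If $\xi\in Q'$, then $\BP[f_1]\leq CM_\omega f_1(\xi)$ on $W_{Q'}$, where $M_\omega$ is the Hardy--Littlewood operator of the doubling measure $\omega$. Finally $\int f_1\,d\omega\leq C\omega(Q)\BP[f](x)$ by the change of pole formula. The weak $(1,1)$ inequality for $M_\omega$ now provides $E$.

\subsection{The operator $\BK$}

We write $\|F\|_*=\sup_\Gw\rho^2|F|$. Since $|W_Q|\leq C\ell_n^N$ for $Q\in\CD_n$, and $G(x_0,\cdot)$ is integrable near $x_0$, (P2) gives
\begin{equation}\label{FQ}
|F_Q|\leq C\|F\|_* .
\end{equation}
For $F\geq0$ we also have
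\begin{equation}\label{dom}
\int_{\prt\Gw}\BS[F]\,d\omega=\BG[F](x_0),\qquad \BG[F]\leq C\,\BP[\BS[F]]+C\|F\|_* .
\end{equation}
The identity follows from the definition. In the integral $\BG[F](x)$, the points $y$ with $|x-y|\geq\rho(y)/2$ contribute at most $C\sum_QF_Q\omega^x(Q)$, by (P2). The other points lie in $B(x,\rho(x))$ and satisfy $\rho(y)\geq2\rho(x)/3$. They contribute at most $C\|F\|_*$, by (P1).

\begin{lemma}\label{LK}
Assume $\|F\|_*\leq M$.\smallskip

\noindent{\rm(i)} For all $j,n\geq0$,
\begin{equation}\label{Kn}
|\BK_n[F]|\leq CM\min\{1,\theta^{\alpha(n-j)}\}\quad\text{on }L_j .
\end{equation}
The series \eqref{K} converges locally uniformly, and
$$
\Delta\BK[F]=F,\qquad \BK[F](x_0)=0,\qquad|\BK[F]|\leq CM(1+|\ln\rho|).
$$
The image of $\{\|F\|_*\leq M\}$ under $\BK$ is relatively compact in $C(\Gw)$. On this set, pointwise convergence of $F$ implies locally uniform convergence of $\BK[F]$.\smallskip

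\noindent{\rm(ii)} If $F\geq0$, then $\BK[F]\geq-CM$. If moreover $a=Fe^{-\BK[F]}$, then $\rho^2a$, $\BS[a]$ and $\BG[a]$ are bounded by a constant $C_M$.
\end{lemma}

\begin{proof}
(i) By \eqref{FQ} and \eqref{dom},
\begin{equation}\label{layer}
\BS[|F|\one_{L_n}]\leq CM,\qquad\BG[|F|\one_{L_n}]\leq CM .
\end{equation}
Thus $|\BK_n[F]|\leq CM$. If $x\in L_j$ and $n\geq j+n_0$, we integrate (P4) against $|F|$ and get
$$
|\BK_n[F](x)|\leq C\theta^{\alpha(n-j)}\BG[|F|\one_{L_n}](x).
$$
This proves \eqref{Kn}. We have $\Delta\BK_n[F]=F\one_{L_n}$, and $\BK_n[F](x_0)=0$ by \eqref{dom}. The remaining assertions follow by summation, interior estimates and dominated convergence.

(ii) Let $x\in W_Q$ with $Q\in\CD_j$. For $n\leq j$, \eqref{layer} and (P3) in $B(\pi(x),\ell_{n+1})$ give $\BG[F\one_{L_n}](x)\leq CM\theta^{\alpha(j-n)}$. We use \eqref{Kn} for $n>j$, and note that $\omega^x(Q')\geq\omega^x(Q)\geq c$ when $Q'\supset Q$. Then
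\begin{equation}\label{low}
\BK[F](x)\geq\sum_{n\leq j}\BP\big[\BS[F\one_{L_n}]\big](x)-CM\geq c\sum_{Q'\supset Q}F_{Q'}-CM .
\end{equation}
This bounds $\BK[F]$ from below and $\rho^2a$ from above. Given $\xi\in\prt\Gw$, let $Q_n\in\CD_n$ contain $\xi$, and put $s_n=F_{Q_0}+\dots+F_{Q_n}$, $s_{-1}=0$. By \eqref{low},
$$
\BS[a](\xi)\leq e^{CM}\sum_{n\geq0}(s_n-s_{n-1})e^{-cs_n}\leq e^{CM}\int_0^\infty e^{-cs}\,ds .
$$
The bound on $\BG[a]$ follows from \eqref{dom}.
\end{proof}

The next result is the main step towards both Theorem \ref{B} and Theorem \ref{C}. We put $\Gw_n=\{\rho>\ell_n\}=\bigcup_{j<n}L_j$, so that $\Gw_0=\emptyset$.

\begin{prop}\label{approx}
Let $F\geq0$ with $\|F\|_*<\infty$. Put $w=\BK[F]$, $a=Fe^{-w}$ and $\phi_n=\BS[F\one_{\Gw_n}]$. Then the solutions $v_n$ of
$$
v_n+\BG[ae^{v_n}]=\BP[\phi_n]
$$
increase to $w$. Consequently $-\BK[F]$ is bounded above by a potential:
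\begin{equation}\label{pos}
\BK[F]\geq-\BG\big[Fe^{-\BK[F]}\big].
\end{equation}
\end{prop}

\begin{proof}
Here the constants may depend on $\|F\|_*$, but not on $n$. Since $\phi_n$ and $\BG[a]$ are bounded, the $v_n$ exist and increase, by Proposition \ref{basic}. As $v_0\leq0$, we have $v_0\geq-\BG[a]$. Hence \eqref{pos} will follow from the convergence.\smallskip

\noindent{\it Step 1: a uniform bound.} Put
$$
w_n=\BK[F\one_{\Gw\setminus\Gw_n}]=w-\BP[\phi_n]+\BG[F\one_{\Gw_n}].
$$
By Lemma \ref{LK},
\begin{equation}\label{wn}
w_n\geq-C\ \text{ in }\Gw,\qquad|w_n|\leq C\theta^{\alpha(n-j)}\ \text{ on }L_j\text{ for }j<n .
\end{equation}
So it suffices to prove that $d_n=v_n-w+w_n$ tends to $0$. Since $d_n=\BG[F\one_{\Gw_n}-ae^{v_n}]$, the function $|d_n|$ is bounded above by a potential. Since $ae^{v_n}=Fe^{d_n-w_n}$,
$$
-\Delta d_n+Fe^{-w_n}(e^{d_n}-1)=R_n:=F(\one_{\Gw_n}-e^{-w_n}).
$$
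Kato's inequality gives
\begin{equation}\label{kato}
-\Delta|d_n|+Fe^{-w_n}|e^{d_n}-1|\leq|R_n| .
\end{equation}
By \eqref{wn},
\begin{equation}\label{Rn}
|R_n|\leq C\theta^{\alpha(n-j)}F\ \text{ on }L_j\text{ for }j<n,\qquad|R_n|=Fe^{-w_n}\ \text{ on }\Gw\setminus\Gw_n .
\end{equation}
We estimate the first part with \eqref{layer}, and the second with Lemma \ref{LK}(ii) applied to $F\one_{\Gw\setminus\Gw_n}$. This yields $\BG[|R_n|]\leq C$. Therefore $|d_n|\leq C$, by \eqref{MP} with $V=0$.\smallskip

\noindent{\it Step 2: convergence.} For $\varepsilon>0$ put $V=\varepsilon F$ and
$$
V_n=V\ \text{ on }\Gw_n,\qquad V_n=V\min\{1,e^{-w_n}\}\ \text{ on }\Gw\setminus\Gw_n .
$$
By Step 1, $|e^{d_n}-1|\geq c|d_n|$. In view of \eqref{wn}--\eqref{Rn}, we can fix $\varepsilon$, independently of $n$, so that for all $m\leq n$
$$
-\Delta|d_n|+V_n|d_n|\leq|R_n|\leq CV_n\big(\theta^{\alpha(n-m)}+\one_{\Gw\setminus\Gw_m}\big).
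$$
We have $V_n\leq V$, with equality on $\Gw_m$. Hence \eqref{MP} and \eqref{GV} give
\begin{align*}
|d_n|&\leq C\theta^{\alpha(n-m)}+C\big(\BG_{V_n}[V_n]-\BG_{V_n}[V\one_{\Gw_m}]\big)\\
&\leq C\theta^{\alpha(n-m)}+C\big(\BG_V[V]-\BG_V[V\one_{\Gw_m}]\big).
\end{align*}
Let $n\to\infty$ and then $m\to\infty$. Since $\BG_V[V]\leq1$, the last difference tends to $0$ by monotone convergence. Thus $d_n\to0$ pointwise.
\end{proof}

\subsection{Representation of solutions and good data}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{KO}, the preceding results apply to $F=e^u$, with constants independent of $u$. Here $w=u-H-\zeta$ and $a=e^{H+\zeta}\geq e^H$. The estimates of the theorem, and the admissibility of $H$, follow from Lemma \ref{LK}.

Let $v_n$ be as in Proposition \ref{approx} and $u_n=H+\zeta+v_n$. Then
$$
u_n+\BG[e^{u_n}-1]=H+v_n+\BG[ae^{v_n}]=H+\BP[\phi_n].
$$
Thus $u_n=u_{H+\BP[\phi_n]}$, and $u_n$ increases to $H+\zeta+w=u$. Since $\phi_n$ increases to $\phi$, Corollary \ref{add}(ii) shows that $u=u_{H,\phi}$.

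Finally $\int\phi\,d\omega=\BG[e^u](x_0)$, so $u$ is moderate exactly when $\phi$ is integrable. In that case $\BK[e^u]=\BP[\phi]-\BG[e^u]$, and \eqref{Hu} becomes $u+\BG[e^u-1]=H+\BP[\phi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Corollary \ref{add}(i) shows that (ii) implies (i). Theorem \ref{B}, applied to $u_H$, shows that (i) implies (ii) with the additional properties.

Take such a decomposition, with $f\geq0$ and $\BS[e^{H_0}]\leq C$, and let $x\in W_Q$. On the set $E$ given by (P5),
$$
\BS_Q[e^H]\leq e^{C\BP[f](x)}\,\BS_Q[e^{H_0}]\leq Ce^{C\BP[f](x)} .
$$
Since $\omega(E)\geq\omega(Q)/2$, we get $\Lambda_H(x)\leq\BP[C+Cf](x)$. This is (iii).

Conversely, assume $\Lambda_H\leq\BP[f]$. By \eqref{Lambda} and the Cauchy--Schwarz inequality,
$$
e^{-2\BP[f]}\leq\frac1{\omega(Q)}\int_Q\frac{d\omega}{(1+\BS_Q[e^H])^2}\quad\text{on }W_Q .
$$
We multiply by $G(x_0,\cdot)e^H$, integrate over $W_Q$ and sum over $Q$:
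$$
\BG\big[e^{H-2\BP[f]}\big](x_0)\leq\int_{\prt\Gw}\sum_{Q\ni\xi}\frac{(e^H)_Q}{(1+\BS_Q[e^H](\xi))^2}\,d\omega(\xi).
$$
Fix $\xi$, let $Q_n\in\CD_n$ contain $\xi$, and put $r_n=\BS_{Q_n}[e^H](\xi)$. If one $r_n$ is infinite, all of them are, and the inner sum vanishes. Otherwise it equals
$$
\sum_{n\geq0}\frac{r_n-r_{n+1}}{(1+r_n)^2}\leq\sum_{n\geq0}\left(\frac1{1+r_{n+1}}-\frac1{1+r_n}\right)\leq1 .
$$
Hence $H-\BP[2f]$ is admissible, and (ii) holds.
\end{proof}

\noindent{\it Remark.} Some assumption on $\prt\Gw$ is needed. In the punctured unit disc, $H=-2\ln|x|$ is good, because $-\Delta u+e^u-1=4\pi\delta_0$ has a solution in the disc with zero boundary values \cite{Va}. However $\BP[f]$ is bounded near $0$ for every $f\in L^1(\omega)$, so $H-\BP[f]$ is never admissible.

\section{Classification of the solutions}

\begin{proof}[Proof of Theorem \ref{C}]
{\it Step 1: comparison.} Assume $h=\CH(u_2)-\CH(u_1)\geq0$. Put $d=u_1-u_2$ and $F=e^{u_1}-e^{u_2}$, so that $\|F\|_*<\infty$ and $d=\BK[F_+]-\BK[F_-]-h$. Consider
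$$
z=\BK[F_+]-d_+=\min\{\BK[F_+],\ \BK[F_-]+h\}.
$$
Kato's inequality gives $\Delta d_+\geq F_+$, so $z$ is superharmonic. By \eqref{pos}, applied to $F_+$ and $F_-$, the function $-z$ is bounded above by a potential. Hence $z\geq0$. On the other hand $z(x_0)=-d_+(x_0)\leq0$, and therefore $z\equiv0$.

It follows that $d_+=\BK[F_+]$. This function is nonnegative, vanishes at $x_0$ and satisfies $\Delta d_+=F_+\leq e^{u_1}d_+$. By the strong maximum principle $d_+\equiv0$, that is $u_1\leq u_2$. In particular $\CH$ is injective.\smallskip

\noindent{\it Step 2: continuity.} The map $\CH$ is continuous by \eqref{KO} and Lemma \ref{LK}(i). Suppose that $\CH(u_k)\to H$ locally uniformly. By the same lemma, $u_k=\CH(u_k)+\zeta+\BK[e^{u_k}]$ is relatively compact in $C(\Gw)$. Each limit point $u$ is a solution with $\CH(u)=H$, and by Step 1 there is only one. Thus $\CC$ is closed and $\CH^{-1}$ is continuous. This proves (i).\smallskip

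\noindent{\it Step 3: the range.} Let $H$ be harmonic, and let $v$ be continuous with $\|e^v\|_*<\infty$. By Lemma \ref{LK}(i) and the Schauder--Tychonoff theorem, there is $u\in C(\Gw)$ such that
\begin{equation}\label{fix}
u=H+\zeta+\BK\big[e^{\min\{u,v\}}\big].
\end{equation}
If $u\leq v$, then $u$ solves \eqref{eq} and $H=\CH(u)\in\CC$. We use this twice.

First let $v$ be a solution of \eqref{eq} with $H\leq\CH(v)$. The function $F=e^v-e^{\min\{u,v\}}$ is nonnegative and vanishes on $\{u>v\}$, and
$$
u-v=H-\CH(v)-\BK[F]\leq-\BK[F].
$$
Thus $(u-v)_+$ is subharmonic by Kato's inequality, and it is bounded above by a potential by \eqref{pos}. Hence $u\leq v$ and $H\in\CC$.

Next assume $\CA(H)<\infty$. The function $e^H$ is subharmonic, and $B=B(x,\rho(x)/2)$ meets a bounded number of sets $W_Q$. By (P2),
$$
\rho(x)^2e^{H(x)}\leq C\int_B\rho^{2-N}e^H\,dy\leq C\CA(H).
$$
So we may take $v=H+\zeta+1$. Then \eqref{fix} and \eqref{K} give
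$$
u\leq H+\zeta+\BP[\BS[e^v]]\leq H+\zeta+e^{1+\sup\zeta}\CA(H).
$$
Therefore $u\leq v$, and $H\in\CC$, if $\CA(H)\leq c_0:=e^{-1-\sup\zeta}$. The other inclusion in (ii) is part of Theorem \ref{B}.\smallskip

\noindent{\it Step 4: normalization.} Let $\CA(H)<\infty$, and note that $\CA(H+t)=e^t\CA(H)$ for $t\in\mathbb R$. By (i) and (ii), the set $\{t:H+t\in\CC\}$ is a half-line $(-\infty,t^*(H)]$, and
$$
\tau(H):=t^*(H)+\ln\CA(H)\in[\ln c_0,\ln C_0].
$$
This number does not change when a constant is added to $H$. Hence $H\mapsto H+\tau(H)$ is a bijection of $\{\CA<\infty\}$ onto itself. Moreover $H+\tau(H)\in\CC$ if and only if $\tau(H)\leq t^*(H)$, that is $\CA(H)\leq1$. Together with (i), this proves (iii).
\end{proof}

\section{More on good data}

In this section $\prt\Gw$ is smooth, $\nu$ is the outward unit normal and $\Sigma_t=\{\rho=t\}$. The Poisson kernel of $\Gw$ is comparable to $\rho(x)|x-\xi|^{-N}$, and the same estimate holds uniformly in the domains $\{\rho>t\}$ for small $t$. By Theorem \ref{A}(ii), the good data form a convex set, and every harmonic minorant of a good datum is good.

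\begin{proof}[Proof of Theorem \ref{D}]
{\it Step 1: the case $\gamma<1-1/p$.} Put $H=\BP[T]$. For $k\geq k_0$, with $k_0$ large, let
$$
t_k=e^{-2^k},\qquad \psi_k(\xi)=H_+(\xi-t_k\nu_\xi)^p .
$$
By \eqref{growth}, $\|\psi_k\|_{L^1}\leq C2^{k\gamma p}$. Since $H_+^p$ is subharmonic, the kernel estimates give $H_+^p\leq C\,\BP[\psi_k]$ on $\{\rho\geq2t_k\}$. On $\{2t_k\leq\rho<2t_{k-1}\}$ we have $|\ln\rho|\geq2^{k-2}$. Hence, on this set and for any $\varepsilon>0$,
$$
H\leq\varepsilon|\ln\rho|+(\varepsilon|\ln\rho|)^{1-p}H_+^p\leq\varepsilon|\ln\rho|+C_\varepsilon2^{k(1-p)}\BP[\psi_k].
$$
The function $f=C_\varepsilon\sum_k2^{k(1-p)}\psi_k$ is integrable, because $\gamma p<p-1$. Near the boundary, $\exp(\varepsilon^{-1}(H-\BP[f]))\leq\rho^{-1}$. By Theorem \ref{A}, $\varepsilon^{-1}T$ is good.

Let $\mu$ be a good measure and $0<\varepsilon<1$. By convexity $(1-\varepsilon)\mu+T$ is good, and so is the smaller datum $\mu+T-\varepsilon\mu_+$. We let $\varepsilon$ decrease to $0$ and apply Proposition \ref{basic}(iii).\smallskip

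\noindent{\it Step 2: the case $\gamma=1-1/p$.} In a chart of $\prt\Gw$, construct a Cantor set $E$ by keeping at each step the $2^{N-1}$ corner subcubes of every cube. The side at step $n$ is $r_02^{-n}(n+1)^{-1/(N-1)}$. Then $E$ has surface measure zero. The probability measure $\sigma$ which gives equal masses to the cubes of each step satisfies
$$
c\,r^{N-1}|\ln r|\leq\sigma(B(\xi,r))\leq Cr^{N-1}|\ln r|\qquad(\xi\in E,\ r\text{ small}).
$$
Summing over dyadic annuli, we get $\BP[\sigma]\leq C|\ln\rho|$ near $\prt\Gw$. Also $\BP[\sigma](\xi-t\nu_\xi)\geq c_1|\ln t|$ for $\xi\in E$ and small $t$. Since $\int_{\Sigma_t}\BP[\sigma]\,dS\leq C$, we obtain $\int_{\Sigma_t}\BP[\sigma]^p\,dS\leq C|\ln t|^{p-1}$. Thus every multiple $\lambda\sigma$, $\lambda>0$, satisfies \eqref{growth}.

Suppose that $\lambda\sigma$ is good. By the last assertion of Theorem \ref{A}, there is $0\leq f\in L^1(\prt\Gw)$ such that
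$$
\lambda\BP[\sigma]\leq2|\ln\rho|+C+\BP[f].
$$
The measures $f\,dS$ and $\sigma$ are mutually singular. By the differentiation theorem for measures, $\int_{B(\xi,r)}f\,dS=o(\sigma(B(\xi,r)))$ as $r\to0$ for $\sigma$-a.e. $\xi$. At such a point $\BP[f](\xi-t\nu_\xi)=o(|\ln t|)$, which forces $\lambda c_1\leq2$. Therefore $\lambda\sigma$ is not good when $\lambda>2/c_1$.
\end{proof}

\begin{cor}
If $H$ is harmonic and $\rho|\nabla H|$ is bounded, then $H+\BP[\mu]$ is good for every good measure $\mu$.
\end{cor}

\begin{proof}
We follow Makarov's moment estimate for Bloch functions \cite{Mk}. Put $I_k(t)=\int_{\Sigma_t}H^{2k}dS$. Green's formula in $\{\rho>t\}$ gives, for $k=1,2$ and $t<t_0$, with $t_0$ small,
$$
I_k(t)\leq C+C\int_t^{t_0}I_{k-1}(s)\,\frac{ds}s .
$$
Hence $I_2(t)=O(|\ln t|^2)$, and Step 1 above applies with $p=4$ and $\gamma=1/2$.
\end{proof}

For instance, on the unit circle the lacunary series $\lambda\sum_n\cos(2^n\vartheta)$ is good for every real $\lambda$, although it is not a measure when $\lambda\neq0$.\medskip

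\noindent We leave two questions unanswered.\medskip

\noindent 1- Theorem \ref{B} selects one pair $(H,\phi)$ for each solution, and this pair depends on $x_0$ and on the cubes. When do two arbitrary pairs define the same solution $u_{H,\phi}$?\medskip

\noindent 2- We know the constant $\tau(H)$ of Theorem \ref{C} explicitly only up to a bounded error. Is there a choice of the sweeping operator for which it can be computed?

\end{document}
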